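\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\oo}{\mathbf o}
\newcommand{\s}{\sigma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Kst}{\cK_{st}}
\newcommand{\Kod}{\cK_{od}}
\newcommand{\Ked}{\cK_{ed}}
\newcommand{\panel}[2]{\begin{tikzpicture}[scale=0.52]
\clip (-0.5,-0.5) rectangle (7.5,7.5);
\foreach \x/\y in {#1}{\fill[gray!25] (\x-1,\y)--(\x,\y+1)--(\x+1,\y)--(\x,\y-1)--cycle;}
\draw[help lines] (-0.5,-0.5) grid (7.5,7.5);
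\foreach \x/\y in {#1}{\fill (\x,\y) circle(0.2);
\foreach \dx/\dy in {1/0,-1/0,0/1,0/-1}{\draw[fill=white] (\x+\dx,\y+\dy) circle(0.2);}}
#2
\end{tikzpicture}}

\title{Essential saddles of the hard-core model on toric grid graphs:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the low-temperature transition between the two chessboard configurations of the hard-core model with Glauber dynamics on the $L\times L$ toric grid. Baldassarri, Jacquier and Zocca described the essential saddles of this transition as the union of six families. We show that this list is incomplete for every even $L\geq6$, so that their theorem does not hold as stated, and we give a short, self-contained proof of a corrected theorem. The essential saddles are exactly the configurations crossed when a particle of a strip or of a droplet, two explicit kinds of shape, moves to a neighboring site. We also determine how these saddles communicate. The proof views saddles as the edges of a graph and selects the essential ones with a monotone filling rule.
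\end{abstract}

\section{Introduction}
In the \textit{hard-core model}, particles occupy the sites of a graph and no two of them may be adjacent. On a square grid of even side $L$ with periodic boundary conditions, the densest configurations are the two chessboards $\ee$ and $\oo$. At low temperature the Glauber dynamics rarely passes from one to the other, and Nardi, Zocca and Borst~\cite{NZB} showed that the energy barrier between them is $L+1$.

In the pathwise approach to metastability~\cite{MNOS}, the mechanism of such a transition is described by its \textit{essential saddles}. Saddle structures have been studied for the Ising and Potts models without external field in~\cite{BGN,KS}, and for the hard-core model with unequal activities in~\cite{HNT}. The work closest to ours is that of Baldassarri, Jacquier and Zocca~\cite{BJZ}. Their Theorem~2.1 states that the essential saddles between $\ee$ and $\oo$ form the union $\cC^*(\ee,\oo)$ of six families, and it lists the transitions among these families. The argument combines isoperimetric inequalities, reference paths through each family, and a case analysis on one slice of the state space.

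Our aim is a simpler proof of this characterization, but the statement has to be corrected first: \textit{the set $\cC^*(\ee,\oo)$ misses essential saddles for every even $L\geq6$} (Corollary~\ref{cor:counter}). We therefore prove a corrected statement, Theorem~\ref{thm:main}, which identifies all the essential saddles and their communications under the same hypotheses. The appendix recovers the inclusion that survives, namely that the six families, read as specified there, consist of essential saddles. Throughout, we refer to the arXiv version of~\cite{BJZ} of August 2023; we have not compared its definitions with those of the journal version.

The proof rests on two observations. First, a saddle that joins two different valleys of the energy landscape is the midpoint of a hop of one particle to an adjacent site. Such saddles are the edges of a graph, and the essential ones are the edges on self-avoiding paths from $\ee$ to $\oo$. Second, a hop does not change the outcome of greedily filling a configuration with odd particles, or with even ones. These two invariants decide which saddles are essential, without reference paths or any knowledge of their shape. The shapes are then read off row by row.

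Several ingredients are borrowed. Bridges, crosses and the counting of particles by rows come from~\cite{NZB}. Filling a cluster up to its surrounding rhombus appears in~\cite{BJZ}, and the cost $|N(A)|-|A|$ and its link with the perimeter appear in~\cite{HNT}. On the empty even sites, our filling rule is Frob\"ose bootstrap percolation~\cite{Fro}, and the merging argument in Lemma~\ref{lem:cross-droplet} is the rectangles process of~\cite{AL}; see also~\cite{HT}. Pairing a removal with an addition is standard in independent set reconfiguration~\cite{KMM}, where hops are called token slides. No result of these papers is assumed in the proof.

Section~\ref{sec:model} introduces the model and states the results. Section~\ref{sec:aux} sets up the filling rule and the graph of valleys. Section~\ref{sec:proof} proves the main theorem, using a geometric proposition proved in Section~\ref{sec:geometry}. Section~\ref{sec:future} mentions some open directions.

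\section{Model description and main results}\label{sec:model}
Let $L=2n$ with $n\geq3$, and let $\Lambda$ be the nearest-neighbor graph on $\Z_L^2$. A site $(x,y)$ is \textit{even} or \textit{odd} according to the parity of $x+y$. A \textit{line} is a row or a column. A \textit{configuration} is an independent set $\s$ of $\Lambda$, whose elements are called particles. The configurations $\ee$ and $\oo$ consist of all the even sites and of all the odd sites. A site is \textit{free} if it and its four neighbors are empty. We write $\s+v$ and $\s-v$ for the addition and the removal of a particle.

The energy is $H(\s)=-|\s|$, and we call
\[
\Delta H(\s):=H(\s)-H(\ee)=L^2/2-|\s|
\]
the \textit{level} of $\s$. At inverse temperature $\beta$, the dynamics picks a uniform site, occupies it if it is free, and empties it with probability $e^{-\beta}$ if it is occupied. Accordingly, two configurations are \textit{adjacent} if they differ at exactly one site, and a \textit{path} is a sequence of configurations, each adjacent to the next.

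A path from $\ee$ to $\oo$ is \textit{optimal} if its highest level is as small as possible. This smallest value is $L+1$ (see~\cite{NZB}, or Lemma~\ref{lem:valleys} below). The connected components of $\{\Delta H\leq L\}$ are called \textit{valleys}. The valleys of $\ee$ and $\oo$ are the \textit{initial cycles} $C_\ee$ and $C_\oo$.

The shift by $(1,0)$ exchanges even and odd sites, and the reflection $(x,y)\mapsto(y,x)$ exchanges rows and columns. We use the mirror images of our statements under these symmetries freely.

\subsection{Essential saddle characterization}
For an optimal path $\omega$, let $S(\omega)$ be the set of its configurations of level $L+1$, called its \textit{saddles}. As in~\cite{MNOS,BJZ}, $\s$ is an \textit{essential saddle} if there is an optimal path $\omega$ with $\s\in S(\omega)$ such that no optimal path $\omega'$ has $S(\omega')\subseteq S(\omega)\setminus\{\s\}$. This includes the case $S(\omega)=\{\s\}$. The set of essential saddles is denoted by $\cG(\ee,\oo)$.

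A particle $v\in\eta$ is \textit{mobile} if it is the only occupied neighbor of some site $w$. The passage
\[
\eta\ \to\ \eta-v\ \to\ \eta-v+w
\]
is then a \textit{hop}, which \textit{crosses} $\eta-v$. The hop is \textit{forward} if $v$ is even and \textit{backward} if $v$ is odd. The reverse of a forward hop is a backward hop, and conversely.

We need two kinds of shape, illustrated in Figure~\ref{fig:shapes}.

\begin{defi}[Strips]
Let $l,r:\Z_L\to\Z$ satisfy, for every $y$,
\[
l_y\equiv r_y\equiv y \pmod 2,\qquad |l_{y+1}-l_y|=|r_{y+1}-r_y|=1,\qquad 0\leq r_y-l_y\leq L-2 .
\]
The corresponding \textit{vertical strip} agrees with $\oo$ at the sites $(x \bmod L,y)$ with $l_y\leq x\leq r_y$, and with $\ee$ elsewhere. It is \textit{proper} if there are no three consecutive rows with $r-l=0$ and no three with $r-l=L-2$. Horizontal strips are defined by reflection. We write $\Kst$ for the set of proper strips.
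\end{defi}

For the second kind we work in $\Z^2$ and identify each odd site with the closed square, or \textit{cell}, whose corners are its four neighbors. The cells are the faces of a \textit{tilted grid} whose vertices are the even sites. A \textit{diagonal} is a row of cells in either direction of this grid. A $p\times q$ \textit{rhombus} is a rectangle of cells with side lengths $p,q\geq1$. For a finite nonempty set $A$ of cells, $N(A)$ is the set of their corners and $R(A)$ is the smallest rhombus containing them.

The set $A$ is a \textit{cluster} if the union of its cells is connected; sharing a corner is enough. A cluster is \textit{convex} if its cells on each diagonal are consecutive. Two rhombi are \textit{tip to tip} if they are disjoint and exactly one edge of the tilted grid joins them. A rhombus with side lengths $n-1$ and $n$ is \textit{critical}. It spans $L$ rows and $L$ columns, so its sites project injectively to $\Lambda$. For $A$ inside a critical rhombus, let $\s_A$ be the configuration formed by $A$ and all the even sites outside $N(A)$.

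\begin{defi}[Droplets]
\textit{Assemblies} are defined recursively. Every convex cluster is an assembly, and so is the union of two assemblies $A,A'$ such that $R(A)$ and $R(A')$ are tip to tip. An \textit{odd droplet} is a configuration $\s_A$ where $A$ is an assembly and $R(A)$ is critical. An \textit{even droplet} is an odd droplet shifted by $(1,0)$. These form the sets $\Kod$ and $\Ked$, respectively.
\end{defi}

\begin{figure}[ht]
\centering
\panel{3/0,2/1,4/1,3/2,5/2,4/3,4/5,3/6,3/8}{}\hspace{1cm}
\panel{4/1,2/5,4/5,3/6}{}\hspace{1cm}
\panel{1/4,2/3,3/2,4/1,2/5,3/4,4/3,5/2}{\draw[fill=white] (6,4) circle(0.2);\draw[fill=white] (5,5) circle(0.2);}
\caption{A proper strip, an odd droplet, and the saddle of Corollary~\ref{cor:counter}, for $L=8$. Odd particles are black, with their cells shaded. Empty even sites are white, and all other even sites are occupied.}
\label{fig:shapes}
\end{figure}

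\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node (a) at (0,0) {$C_\ee$};
\node (b) at (3,0) {$\Kod\setminus\Kst$};
\node (c) at (6,0) {$\Kst$};
\node (d) at (9,0) {$\Ked\setminus\Kst$};
\node (e) at (12,0) {$C_\oo$};
\draw[->] (a)--(b); \draw[->] (b)--(c); \draw[->] (c)--(d); \draw[->] (d)--(e);
\draw[->] (a) to[bend left=25] (c); \draw[->] (c) to[bend left=25] (e);
\end{tikzpicture}
\caption{The forward hops between the initial cycles, the droplets and the strips.}
\label{fig:diagram}
\end{figure}

\begin{thm}[Essential saddles]\label{thm:main}
Let $L\geq6$ be even and put $\cK:=\Kod\cup\Kst\cup\Ked$.
\begin{itemize}
\item[(i)] $\cG(\ee,\oo)=\{\eta-v : \eta\in\cK,\ v \text{ is a mobile particle of }\eta\}$.
\item[(ii)] Every essential saddle is crossed by a sequence of forward hops going from $C_\ee$ to $C_\oo$ through $\cK$. It is adjacent to exactly two valleys, namely those joined by the hop that crosses it.
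\item[(iii)] The five sets in Figure~\ref{fig:diagram} are disjoint, and there is a forward hop from one of them to another if and only if the figure has the corresponding arrow.
\end{itemize}
\end{thm}

Part (ii) determines all direct transitions between essential saddles. Indeed, two of them are joined by a path that otherwise stays below level $L+1$ exactly when they are adjacent to a common valley.

\begin{cor}[The six families are incomplete]\label{cor:counter}
For every even $L\geq6$, some essential saddle has at most $n-2$ odd particles on every line. In particular, $\cG(\ee,\oo)\not\subseteq\cC^*(\ee,\oo)$.
\end{cor}

\section{Definitions and auxiliary results}\label{sec:aux}

\subsection{Bridges and crosses}
A line holds at most $n$ particles. It holds $n$ exactly when it agrees with $\ee$ or with $\oo$, and it is then called an even or odd \textit{bridge}. An even (odd) \textit{cross} consists of a horizontal and a vertical even (odd) bridge.

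\begin{lem}[Crosses]\label{lem:cross}
\leavevmode
\begin{itemize}
\item[(i)] Perpendicular bridges of a configuration have the same parity. Every configuration of level less than $L$ has a cross.
\item[(ii)] If $\s$ has an even cross and $\s'$ has an odd cross, then the symmetric difference $\s\triangle\s'$ has at least four sites and is not a unit square of $\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that an even bridge of $\s$ meets a perpendicular odd bridge of $\s'$ at $v$. One of the two configurations occupies $v$, and the other occupies the two neighbors of $v$ along the bridge of parity opposite to $v$. These three collinear sites lie in $\s\triangle\s'$, so $\s\neq\s'$. A configuration of level less than $L$ has more than $L(n-1)$ particles, hence a bridge in each direction. This proves (i).

In (ii) we obtain two such triples. They are distinct, because they are perpendicular if their centers coincide.
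\end{proof}

\subsection{The filling rule}
Write $\s\leq\s'$ if every odd particle of $\s$ belongs to $\s'$ and every even particle of $\s'$ belongs to $\s$. An \textit{odd move} is a forward hop or the addition of a particle at a free odd site. A configuration is \textit{closed} if it admits no odd move, that is, if every odd site with at most one occupied neighbor is occupied.

\begin{lem}[Filling]\label{lem:fill}
All maximal sequences of odd moves from $\s$ end at the same configuration $\s^+$, which is the least closed configuration above $\s$. Define $\s^-$ in the same way, with the parities exchanged. Then:
\begin{itemize}
\item[(i)] $\s^+$ and $\s^-$ are nondecreasing in $\s$, and neither is changed by a hop;
\item[(ii)] some path from $\s$ to $\s^+$ stays at level at most $\Delta H(\s)+1$;
\item[(iii)] if $\s$ has an odd bridge, then $\s^+=\oo$.
\end{itemize}
\end{lem}
\begin{proof}
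Odd moves are strictly increasing, so a maximal sequence ends at a closed configuration. Let $\xi\geq\s$ be closed, and consider an odd move from $\s$ that occupies $w$. The site $w$ has at most one occupied neighbor in $\xi$, so $w\in\xi$ and its neighbors are empty in $\xi$. The move therefore stays below $\xi$. This gives the first assertion and the monotonicity.

A forward hop is an odd move, so it preserves $\s^+$. Symmetrically, a backward hop preserves $\s^-$. Each is the reverse of the other, which gives (i). An odd move ends no higher than it starts and rises by at most one on the way, which gives (ii). For (iii), every odd site on a line next to an odd bridge has three empty neighbors. In $\s^+$ that line is thus an odd bridge as well, and we continue around the torus.
\end{proof}

\subsection{The graph of valleys}
A configuration is \textit{locked} if it has level $L$ and no free site.

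\begin{lem}[Valleys]\label{lem:valleys}
\leavevmode
\begin{itemize}
\item[(i)] If $\Delta H(\s)<L$, then $\s$ has an odd cross $\iff\s^+=\oo\iff\s\in C_\oo$.
\item[(ii)] The valleys are $C_\ee$, $C_\oo$ and the singletons $\{\eta\}$ with $\eta$ locked. Moreover $C_\ee\neq C_\oo$, and the highest level of an optimal path is $L+1$.
\item[(iii)] Every $\s\in C_\oo$ has $\s^+=\oo$.
\end{itemize}
\end{lem}
\begin{proof}
In (i), the implications from left to right follow from Lemma~\ref{lem:fill}. On a path inside a valley, at least every second configuration has level less than $L$ and hence a cross. By Lemma~\ref{lem:cross}(ii), all these crosses have the same parity. This completes (i) and shows that $C_\ee\neq C_\oo$.

A locked configuration is a valley by itself. Any other $\s$ of level $L$ has a free site $w$, and $\s+w$ has a cross, so $\s\in C_\ee\cup C_\oo$. Suppose that $\s\in C_\oo$, so that this cross is odd. If $w$ is even, then $\s$ has the same cross, and if $w$ is odd, then $\s^+=(\s+w)^+$. In both cases $\s^+=\oo$, which proves (iii).

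Finally, take one column that is an odd bridge, leave the two adjacent columns empty, and let all other columns be even bridges. This configuration has level $L$, and Lemma~\ref{lem:fill} joins it to both $\ee$ and $\oo$ at level at most $L+1$.
\end{proof}

\begin{lem}[Saddles are hops]\label{lem:edge}
A configuration $\s$ of level $L+1$ is adjacent to at most two valleys. It is adjacent to two if and only if it is crossed by a hop from a locked configuration. In that case the two valleys are those of the ends of the hop.
\end{lem}
\begin{proof}
The valleys adjacent to $\s$ are those of the configurations $\s+v$ with $v$ free. Two non-adjacent free sites $v,v'$ lead to the same valley, because $\s+v$ and $\s+v'$ are joined through $\s+v+v'$. In particular, all free sites of one parity lead to the same valley, so there are at most two.

Suppose that there are two. Then every free even site is adjacent to every free odd site. Two free even sites $v,v'$ and two free odd sites $w,w'$ would form a $4$-cycle, which is a unit square since $L\geq6$. The configurations $\s+v+v'$ and $\s+w+w'$ would have level $L-1$ and lie in different valleys. They would thus have crosses of opposite parities, contradicting Lemma~\ref{lem:cross}(ii). Hence some free site $v$ is adjacent to all the others. Then $\s+v$ is locked, and its particle $v$ can hop to any of them.

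Conversely, a hop from a locked $\eta$ ends in a valley different from $\{\eta\}$.
\end{proof}

Let $\Gamma$ be the multigraph whose vertices are the valleys and whose edges are the configurations of level $L+1$ adjacent to two valleys.

\begin{lem}\label{lem:graph}
The essential saddles are the edges of the self-avoiding paths from $C_\ee$ to $C_\oo$ in $\Gamma$.
\end{lem}
\begin{proof}
By definition, $\s$ is essential exactly when it belongs to an inclusion-minimal set of the form $S(\omega)$. An optimal path stays in one valley between consecutive saddles. Hence $S(\omega)$ contains the edges of a walk, and thus of a self-avoiding path, from $C_\ee$ to $C_\oo$. Conversely, valleys are connected, so the edge set of such a path is $S(\omega)$ for some optimal $\omega$. None of these edge sets strictly contains another, so they are exactly the minimal sets.
\end{proof}

\section{Essential saddles: Proof of the main theorem}\label{sec:proof}

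\subsection{Preliminaries}
We call a configuration $\eta$ \textit{pivotal} if it is locked, $\eta^-=\ee$ and $\eta^+=\oo$.

\begin{lem}[Hops from a pivotal configuration]\label{lem:hop}
A pivotal $\eta$ admits a forward hop. The result $\eta'$ of any forward hop is pivotal or lies in $C_\oo$. If $\eta$ has an even cross, then $\eta'$ is pivotal and has no odd cross.
\end{lem}
\begin{proof}
Since $\eta\neq\eta^+$, some odd move applies, and it is a hop because $\eta$ has no free site. If $\eta'$ is locked, it is pivotal by Lemma~\ref{lem:fill}(i). Otherwise it has a free site $u$. This site was not free before the hop, so it is adjacent to the vacated even site and is odd. Then $\eta'+u$ has level $L-1$ and $(\eta'+u)^+=\eta^+=\oo$. By Lemma~\ref{lem:valleys}(i), it has an odd cross and lies in $C_\oo$, so $\eta'\in C_\oo$.

The last assertion follows from Lemma~\ref{lem:cross}(ii), since $\eta'$ and $\eta'+u$ differ from $\eta$ in at most three sites.
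\end{proof}

All the geometry is contained in the next proposition, which is proved in Section~\ref{sec:geometry}.

\begin{prop}[Shape of the pivotal configurations]\label{prop:shape}
The set of pivotal configurations is $\cK$. Those with an even cross, with no cross, and with an odd cross form the sets $\Kod\setminus\Kst$, $\Kst$, and $\Ked\setminus\Kst$, respectively.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Every essential saddle has the stated form}
Consider a self-avoiding path $C_\ee,\{\eta_1\},\dots,\{\eta_k\},C_\oo$ in $\Gamma$. By Lemma~\ref{lem:edge}, $k\geq1$ and every edge of the path is crossed by a hop from some $\eta_i$. The $\eta_i$ are therefore linked by hops to each other, to a configuration in $C_\ee$, and to one in $C_\oo$. By Lemmas~\ref{lem:fill}(i) and~\ref{lem:valleys}(iii), they are all pivotal. Lemma~\ref{lem:graph} and Proposition~\ref{prop:shape} now give the inclusion $\subseteq$ in (i).

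\subsubsection{All the saddles of the stated form are essential}
Take any hop from a pivotal configuration and orient it forward. By Lemma~\ref{lem:hop}, we can extend it by forward hops through pivotal configurations until we reach $C_\oo$. In the same way, we extend its other end by backward hops until we reach $C_\ee$. Forward hops increase the number of odd particles, so both extensions terminate and the resulting path in $\Gamma$ is self-avoiding. Its edges are essential by Lemma~\ref{lem:graph}. This completes (i) and, with Lemma~\ref{lem:edge}, proves (ii).

\subsubsection{Communications between the five sets}\label{sec:comm}
The five sets are disjoint by Lemma~\ref{lem:valleys} and Proposition~\ref{prop:shape}. No hop joins $C_\ee$ and $C_\oo$, by Lemma~\ref{lem:edge}. A forward hop cannot create an even cross or destroy an odd one. Together with Lemma~\ref{lem:hop} and its mirror image, these facts exclude every arrow that is absent from Figure~\ref{fig:diagram}. By symmetry, it remains to realize the three arrows in its left half.

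Let $Q$ be an $(n-2)\times n$ rhombus, and attach a cell $u$ to one of its long sides, away from the two ends. Then $A=Q\cup\{u\}$ is a convex cluster and $R(A)$ is critical, so $\s_A\in\Kod$. Two consecutive corners of $R(A)$ lie outside $N(A)$. The row of one and the column of the other form an even cross, so $\s_A\notin\Kst$. The particle $u$ can hop to one of its two corners outside $Q$, and this frees the other one. The result is not locked, so it lies in $C_\ee$ by the mirror image of Lemma~\ref{lem:hop}. This gives the arrow $C_\ee\to\Kod\setminus\Kst$.

Repeated forward hops from $\s_A$ must leave $\Kod\setminus\Kst$, which gives the arrow from this set to $\Kst$. Finally, take the proper strip with $-l_y=r_y=1$ for odd $y$ and $l_y=r_y=0$ for even $y$. The backward hop from $(0,1)$ to $(1,1)$ frees $(-1,1)$, which gives the arrow $C_\ee\to\Kst$. \qed

\subsection{Proof of Corollary~\ref{cor:counter}}
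With $Q$, $u$ and $A$ as in Section~\ref{sec:comm}, the saddle $\s_A-u$ is essential by Theorem~\ref{thm:main}(i). Its odd particles are the cells of $Q$, and each line contains at most $n-2$ of them.

On the other hand, every element of $\cC^*(\ee,\oo)$ has a line with at least $n-1$ odd particles, by \cite[Definitions 4.2--4.6]{BJZ}. Indeed, the elements of $\cC_{ir}$, $\cC_{gr}$ and $\cC_{cr}$ contain an $(n-1)\times(n-1)$ rhombus, those of $\cC_{sb}$ and $\cC_{ib}$ contain such a line by definition, and those of $\cC_{mb}$ contain an odd bridge. \qed

\section{Proof of auxiliary results}\label{sec:geometry}

\subsection{Results on strips}
Call a configuration \textit{tight} if each of its rows holds $n-1$ particles. A configuration of level $L$ without horizontal bridges is tight. For $c\in\Z_L$, let $[c;k]$ denote the $k$-term progression $\{c-k+1,c-k+3,\dots,c+k-1\}$.

Consider a row with $n-1$ particles, $a$ of which are odd. It has $a+1$ empty even sites. If the odd particles form $j$ maximal progressions of step two, they have $a+j$ neighbors in the row, so $j\leq1$. Hence there is a unique $c$ such that the odd particles are at $[c;a]$ and the empty even sites are at $[c;a+1]$. We call $(c,a)$ the \textit{code} of the row, and write $(c_y,a_y)$ for the code of row $y$. Note that $c_y+a_y+y$ is even, and that the shift by $(1,0)$ turns $(c,a)$ into $(c+n+1,n-1-a)$.

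Adjacent rows with codes $(c,a)$ and $(c',a')$ respect the hard-core constraint if and only if $[c;a]\subseteq[c';a'+1]$ and $[c';a']\subseteq[c;a+1]$. This leaves three types of step from one row to the next:
\begin{itemize}
\item[(1)] $a'=a\pm1$ and $c'=c$;
\item[(2)] $a'=a$ and $c'=c\pm1$;
\item[(3)] $a'=a\in\{0,n-1\}$, and $c'-c$ is odd and different from $\pm1$. We call this step a \textit{jump}.
\end{itemize}
Putting $l=c-a$ and $r=c+a$, we see that the vertical strips are the tight configurations without jumps in which the increments $c_{y+1}-c_y\in\{0,\pm1\}$ sum to $0$ in $\Z$.

Adding a particle to a tight configuration completes a bridge. A free even site must therefore be the site $(c_y,y)$ in a row with $a_y=0$. By (1), this site is free exactly when $a_{y-1}=a_{y+1}=0$. Symmetrically, the free odd sites correspond to three consecutive rows with $a=n-1$. In particular, a strip is locked if and only if it is proper.

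\begin{lem}\label{lem:strip}
The pivotal configurations without a cross are exactly the proper strips.
\end{lem}
\begin{proof}
A vertical strip $\eta$ is tight, so it has no cross. Choose $y$ where $r$ is minimal, so that $r_{y\pm1}=r_y+1$. If $a_y<n-1$, raising $r_y$ by $2$ is a forward hop to another strip, and we repeat. Eventually we find $a_y=n-1$. Since $r_{y\pm1}-l_{y\pm1}\geq r_y-l_y$, also $a_{y\pm1}=n-1$, and an odd move completes an odd bridge. Thus $\eta^+=\oo$. The shift maps strips to strips, so $\eta^-=\ee$ as well. Proper strips are therefore pivotal.

Conversely, let $\eta$ be pivotal without a cross. We may assume that it has no horizontal bridge, so it is tight. Since it is locked, it suffices to show that it is a strip.

\medskip\noindent\textbf{Case (a): there is no jump.} The $L$ increments of $c$ sum to $0$ or $\pm L$. If the sum is $0$, then $\eta$ is a strip. Otherwise $\eta$ is invariant under the translation by $(1,1)$ or by $(-1,1)$. Every site then has an even number of occupied neighbors, so no hop is possible, contrary to Lemma~\ref{lem:hop}.

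\medskip\noindent\textbf{Case (b): there is a jump.} By symmetry, we may assume that some jump has $a=0$. A horizontal forward hop changes the code of its row from $(c,a)$ to $(c\pm1,a+1)$. This is impossible in either row of a jump: for $a=n-1$ there is no even particle, and for $a=0$ the result would violate (1). The same holds for backward hops by symmetry. Since hops are reversible, horizontal hops neither destroy nor create jumps.

Perform horizontal forward hops from $\eta$ as long as possible, and let $\xi$ be the resulting tight configuration. As $\xi^+=\oo$, some other odd move applies to $\xi$. It adds a particle to a row without removing one from that row, so it completes an odd bridge. Hence some row of $\xi$ has $a=n-1$.

Going once around the torus in $\xi$, the value $a$ rises from $0$ to $n-1$ and falls back. This uses $L-2$ steps of type (1), and our jump uses one more. Since $c$ returns to its initial value, the one remaining step is a second jump. If it also had $a=0$, three consecutive rows would have $a=0$ in $\xi$, hence in $\eta$, and $\eta$ would not be locked. So it has $a=n-1$.

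The configuration $\eta$ has the same two jumps, so its other $L-2$ steps are also of type (1). After a translation preserving parity, its codes are $(c,y)$ for $0\leq y<n$ and $(c',L-1-y)$ for $n\leq y<L$, with $c$ even and $c'$ odd. Writing $d$ for the distance in $\Z_L$, we find that $\eta$ agrees with $\oo$ at $(x,y)$ exactly when
\[
d(x,c)\leq y\leq L-1-d(x,c').
\]
The sum $d(x,c)+d(x,c')$ is odd and at most $L$, so the two bounds differ by a number between $0$ and $L-2$. Hence $\eta$ is a horizontal strip.
\end{proof}

\subsection{Results on droplets}
For a set $A$ of cells, put $\kappa(A):=|N(A)|-|A|$. Then $\Delta H(\s_A)=\kappa(A)$, and a $p\times q$ rhombus has $\kappa=p+q+1$. Two rhombi \textit{touch} if they intersect or are joined by an edge of the tilted grid.

\begin{lem}[Surrounding rhombi]\label{lem:rhombi}
\leavevmode
\begin{itemize}
\item[(i)] A cluster $A$ has $\kappa(A)\geq\kappa(R(A))$, with equality if and only if it is convex.
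\item[(ii)] Touching rhombi $Q,Q'$ have $\kappa(Q)+\kappa(Q')\geq\kappa(R(Q\cup Q'))$, with equality if and only if they are tip to tip.
\item[(iii)] Let $\xi$ be closed, and extend it periodically to $\Z^2$. Let $X$ be a finite set of empty even sites that is connected in the tilted grid and contains the four corners of some cell. Then $\xi$ occupies every cell of the smallest rhombus $R$ containing $X$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $R(A)$ be $p\times q$. A \textit{gap} is a maximal run of missing cells lying between two cells of $A$ on a diagonal. The cluster meets all $p+q$ diagonals of $R(A)$. If it has $g$ gaps, it therefore has $p+q+g$ maximal runs along diagonals. A run of $k$ cells has $k+1$ edges transverse to it, so the cells of $A$ have $2|A|+p+q+g$ edges in total. These edges form a connected plane graph on $N(A)$, whose bounded faces are the cells of $A$ and, say, $b$ holes. Euler's formula gives
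\[
\kappa(A)=p+q+1+g-b .
\]
Each hole contains a gap in each of the two directions, so $2b\leq g$. The inequality follows, with equality exactly when $g=0$.

(ii) Project $Q$ and $Q'$ on the two axes of the tilted grid. On one axis the projections intersect; call their lengths $q,q'$. On the other they are at distance at most one; call their lengths $p,p'$. The sides of $R(Q\cup Q')$ are then at most $q+q'$ and $p+p'+1$. Both bounds are attained exactly when the first two projections share a single point and the other two are disjoint, that is, when $Q$ and $Q'$ are tip to tip.

(iii) Take a maximal rhombus $Q\subseteq R$ that contains the given cell and whose even sites are all empty. If $X\not\subseteq Q$, some site of $X$ outside $Q$ is joined by an edge to a side of $Q$. In $\xi$, a cell with three empty corners is occupied, so its fourth corner is empty too. Applying this along that side enlarges $Q$ within $R$, a contradiction. So $Q=R$, and its cells are occupied because $\xi$ is closed.
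\end{proof}

Up to a translation preserving parity, a critical rhombus $R$ has its bottom tip at $(c,0)$ and its top tip at $(c',L-1)$, where $c'=c\pm1$. Then $\s_R$ is the vertical strip given by
\begin{equation}\label{eq:rhombus}
l_y=\max\{c-y,\ c'-(L-1-y)\},\qquad r_y=\min\{c+y,\ c'+(L-1-y)\},\qquad 0\leq y<L .
\end{equation}
Here $a_y=\min\{y,L-1-y\}$, so this strip is proper and $\s_R$ is pivotal.

\begin{lem}\label{lem:droplet}
Every odd droplet is pivotal.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rhombi} and induction, every assembly $A$ has $\kappa(A)=\kappa(R(A))$, and every closed configuration containing $A$ contains all cells of $R(A)$. If $R=R(A)$ is critical, it follows that $\s_A$ has level $L$ and that $\s_A\leq\s_R\leq\s_A^+$. By monotonicity, every $\s$ with $\s_A\leq\s\leq\s_R$ has $\s^-=\ee$ and $\s^+=\oo$.

It remains to see that $\s_A$ is locked. It has no free even site by definition. A free odd site $u$ would have no occupied neighbor in $\s_R$ either, so $u\in\s_R$ because $\s_R$ is locked. Then $\s_A+u$ would lie between $\s_A$ and $\s_R$ and have level $L-1$. By Lemma~\ref{lem:valleys}(i) it would belong to both $C_\ee$ and $C_\oo$, which is impossible.
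\end{proof}

\begin{lem}\label{lem:cross-droplet}
Every pivotal $\eta$ with an even cross is an odd droplet.
\end{lem}
\begin{proof}
We first show that forward hops lead from $\eta$ to a critical rhombus. Perform forward hops until no even cross is left. By Lemmas~\ref{lem:hop} and~\ref{lem:strip}, we arrive at a strip, which we may take to be vertical. The last hop removed a particle from an even horizontal bridge. That row now has $a=0$, and its empty even site has only one occupied neighbor. By (1), one of the two adjacent rows has $a=0$ as well.

Translate so that these two rows are $L-1$ and $0$. In the rows $1,\dots,L-2$, raise $r$ by $2$ at local minima and lower $l$ by $2$ at local maxima, as long as possible. The bound $r_y-l_y\leq2\min\{y,L-1-y\}\leq L-2$ holds automatically, so these operations are forward hops between strips. When they stop, $r$ is concave and $l$ is convex on $\{0,\dots,L-1\}$. We have thus reached the configuration $\s_R$ of~\eqref{eq:rhombus}.

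Since $\eta$ is locked and $\eta\leq\s_R$, we have $\eta=\s_A$ with $A\subseteq R$ and $\kappa(A)=L$. From now on we work in the plane. Let $A_1,\dots,A_k$ be the maximal clusters of $A$. Start from the list $R(A_1),\dots,R(A_k)$ and, as long as two of its rhombi touch, replace them by their surrounding rhombus.

The final rhombi lie in $R$ and do not touch. If three corners of a cell lie in their union, these corners lie in a single rhombus, which then contains the cell. The hops from $\s_A$ to $\s_R$ add the cells of $R\setminus A$ one at a time, and three corners of each new cell are corners of earlier cells. By induction the final rhombi cover $R$, so the final list consists of $R$ alone. Lemma~\ref{lem:rhombi} now gives
\[
L=\kappa(A)=\sum_i\kappa(A_i)\ \geq\ \sum_i\kappa(R(A_i))\ \geq\ \kappa(R)=L .
\]
Equality forces every $A_i$ to be convex and every merger to be tip to tip. Hence $A$ is an assembly with $R(A)=R$.
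\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Lemmas~\ref{lem:strip}, \ref{lem:droplet} and~\ref{lem:cross-droplet}, with their mirror images, show that $\cK$ is the set of pivotal configurations, and that $\Kst$ consists of those without a cross. An odd droplet lies below a strip $\s_R$, so it has no odd cross. Hence $\Kod\setminus\Kst$ is the set of pivotal configurations with an even cross. The statement for $\Ked\setminus\Kst$ is its mirror image.
\end{proof}

\section{Conclusions and future work}\label{sec:future}
Between its last visit to $C_\ee$ and its next visit to $C_\oo$, an optimal path changes valley only by hops between strips and droplets, and every such hop crosses an essential saddle. A natural next step is to use the graph $\Gamma$ to compute the prefactor of the mean transition time, in the spirit of~\cite{KS}. The arguments of Section~\ref{sec:aux} use little beyond bipartiteness and Lemma~\ref{lem:cross}, so it may also be possible to adapt them to rectangular grids and to other boundary conditions.

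\appendix
\section{The six families of Baldassarri, Jacquier and Zocca}
This appendix uses \cite[Definitions 4.2--4.6]{BJZ} and is not needed for the results above. Each configuration $\s$ in those definitions is a cluster together with one or two extra empty even sites. In $\cC_{gr}$, $\cC_{cr}$, $\cC_{mb}$ and $\cC_{ib}$ there is one, and we obtain $\eta$ by occupying it. In $\cC_{ir}$ and $\cC_{sb}$ there are two, placed as in the figures of~\cite{BJZ} so that they free an odd site, and we obtain $\eta$ by occupying that site. In all cases $\s$ is $\eta$ minus a mobile particle.

In~\cite{BJZ}, $\s$ is taken to have level $L+1$, and its cluster to have no holes and no further extra empty even sites. We read these properties as part of the definitions. They say that $\eta$ is locked.

\begin{prop}
With this reading, $\cC^*(\ee,\oo)\subsetneq\cG(\ee,\oo)$.
\end{prop}
\begin{proof}
By Section~\ref{sec:proof}, it suffices to show that $\eta^-=\ee$ and $\eta^+=\oo$.

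First, $\eta$ has two adjacent lines without odd particles. For $\cC_{sb}$, $\cC_{mb}$ and $\cC_{ib}$, this follows from condition~3 of their definitions. For $\cC_{ir}$ and $\cC_{gr}$, the odd particles lie in a critical rhombus, whose cells avoid a pair of adjacent rows and a pair of adjacent columns. In $\cC_{cr}$, a diagonal bar of at most $n-2$ cells is attached to a side of such a rhombus, and it is too short to meet both pairs. Each even site on the two lines has at most one occupied neighbor. So $\eta^-$ has an even bridge and equals $\ee$. The same conclusion holds if the bars in $\cC_{mb}$ may rest on one another, as in \cite[Figure 4]{BJZ}, since $\eta$ then arises from its multiple bridge by forward hops.

If $\eta$ has an odd bridge, then $\eta^+=\oo$. Otherwise it has a line with $n-1$ odd particles, which form a cluster surrounded by an $(n-1)\times(n-1)$ rhombus $Q$. It also has an empty even site $v\notin Q$ at distance two from an even site of $Q$. For $\cC_{ib}$ this follows from condition~4 and the connectedness of the cluster, and for the other families it is part of the description. On the torus, the site two steps beyond a tip of $Q$ is the opposite tip, so $v$ is joined to $Q$ by an edge of the tilted grid. By Lemma~\ref{lem:rhombi}(iii), $\eta^+$ contains $Q$ and then a critical rhombus. Hence $\eta^+=\oo$.
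\end{proof}

The list of transitions among the six families needs correcting too. According to \cite[Lemma 4.11(i)]{BJZ}, $\cC_{ir}$ and $\cC_{ib}$ do not communicate directly. Let $Q$ be an $(n-1)\times(n-1)$ rhombus, let $u$ be the upper right neighbor of its top cell, and let $u'$ be its leftmost cell. For $\eta=\s_{Q\cup\{u\}}$ we have $\eta-u\in\cC_{ir}$. We also have $\eta-u'\in\cC_{ib}$, with two adjacent columns of $n-1$ odd particles. These two saddles communicate through the single configuration $\eta$, as Theorem~\ref{thm:main}(ii) prescribes.

\end{document}
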